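\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Integral criteria for parabolic problems with a potential]
{Integral nonexistence criteria for parabolic problems with a potential on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

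\begin{abstract}
We study $u_t\geq\Delta u+vu^\sigma$ on a weighted graph, for an arbitrary positive potential $v(x,t)$. We replace the power bound on the weighted space-time volume in the nonexistence theorem of Monticelli, Punzo and Somaglia by an integral condition, which cannot be weakened on any graph. We also show that their bound on the Laplacian of the distance can be exchanged for a bound on volume growth. Neither of these two geometric bounds is needed if the weighted volume is measured in the Lorentz space $L^{1,q}$ with $q=\frac{\sigma-1}{2\sigma-1}$, and this index is optimal. For $v\equiv1$ we raise the logarithmic factor in the capacity criterion of Gu, Hao, Huang and Sun to a power.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives conditions under which zero is the only nonnegative global solution of
\begin{equation}\label{eq}
u_t\geq\Delta u+vu^\sigma\quad\text{in }V\times(0,\infty).
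\end{equation}
Here $\Delta$ is the Laplacian of a weighted graph $V$, the potential $v=v(x,t)$ is positive, and $\sigma>1$. Throughout we write
\[
w:=v^{-\frac1{\sigma-1}},\qquad \sigma':=\frac{\sigma}{\sigma-1}.
\]

In $\mathbb R^N$ with $v\equiv1$, positive global solutions exist precisely when $\sigma>1+\frac2N$; see \cite{F}, and \cite{H,KST} for the borderline exponent. On Riemannian manifolds, volume growth takes the place of dimension. Mastrolia, Monticelli and Punzo \cite{MMP} allow a potential and a logarithmic correction, under growth conditions on a family of weighted volumes. For $v\equiv1$, Qin and Sun \cite{QS} have proved nonexistence on every complete manifold satisfying
\begin{equation}\label{vol}
\int^\infty\frac{R\,dR}{\Vol(B_R)^{\sigma-1}}=\infty.
\end{equation}

On graphs, the stationary problem is treated in \cite{MPS1,GHHS1,JS}, and the parabolic problem with $v\equiv1$ is studied through heat kernel bounds in \cite{LW}. Our starting point is the theorem of Monticelli, Punzo and Somaglia \cite[Theorem 2.6]{MPS}, extended to nonlinear diffusions in \cite{Cr}. Apart from structural conditions on the graph, it has two hypotheses. The distance $d$ from a fixed vertex satisfies $\Delta d\leq Cd^{-\alpha}$ for some $\alpha\in[0,1]$, and the integral of $w$ over space-time shells of radius $R$ is $O(R^{(1+\alpha)\sigma'})$.

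For $v\equiv1$, Gu, Hao, Huang and Sun \cite{GHHS} went considerably further. On any graph with a proper adapted path metric they proved nonexistence under \eqref{vol}, and more generally under
\begin{equation}\label{logcap}
\int^\infty\frac{R}{\Vol(B_{2R})^{\sigma-1}}\log\Big(1+\frac{\Vol(B_{2R})}{R^2\Capa(R)}\Big)dR=\infty,
\end{equation}
where $\Capa(R)$ is the capacity of $B_R$ in $B_{2R}$. The criteria of \cite{GHHS,QS} do not involve a potential in the reaction term. Example \ref{exq} below shows that the obvious weighted version of \eqref{vol} is false.

We prove three theorems.
\begin{itemize}
\item Theorem \ref{A} contains the theorem of \cite{MPS}. It allows an extra factor $\ell(R)$ in the weighted volume whenever $\int^\infty\ell^{1-\sigma}\,dR/R=\infty$, and this condition is optimal on every graph. The bound on $\Delta d$ may be replaced by stretched exponential volume growth if $\alpha<1$, and by polynomial growth if $\alpha=1$ and $\ell$ is nondecreasing.
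\item Theorem \ref{B} extends \eqref{vol} to all potentials, with no assumption on $\Delta d$ or on $\Vol(B_R)$. The weighted volume becomes the $L^{1,q}$ quasi-norm of $w$, where $q=\frac{\sigma-1}{2\sigma-1}$. The statement fails for every larger index.
\item Theorem \ref{C} replaces the logarithm in \eqref{logcap} by a power. It is thus stronger than the criterion of \cite{GHHS} even for $v\equiv1$.
\end{itemize}

As in \cite{GHHS}, we first show that a nontrivial solution forces the heat kernel $p$ to be $\sigma$-integrable in space-time. The subsequent steps are different and use no flow decomposition. We apply the truncation energy estimate known from equations with measure data \cite{BG} to each dyadic level of $p$. The main outcome is the bound $\|p\|_{L^{1,1/2}}\geq cR^2$ on parabolic shells of radius $R$. It holds on all our graphs, and it substitutes for the exit time bound $cR^2$, which does not.

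Section \ref{s2} fixes the setting and states the results, and Section \ref{s3} proves them. Optimality and comparisons are the subject of Section \ref{s4}. Section \ref{s5} gives a necessary and sufficient condition on finite graphs.

\section{Assumptions and main results}\label{s2}

\subsection{The graph setting}
A weighted graph $(V,\omega,\mu)$ consists of a countable set $V$, a measure $\mu:V\to(0,\infty)$, and a symmetric weight $\omega:V\times V\to[0,\infty)$ vanishing on the diagonal. Two vertices are neighbours if $\omega_{xy}>0$. All graphs below are connected and locally finite. Given a pseudo metric $d$ and a vertex $x_0$, we set
\[
r(x):=d(x,x_0),\qquad B_R:=\{r\leq R\},\qquad \Vol(\Omega):=\sum_{x\in\Omega}\mu(x).
\]

Let $\nu:=\mu\otimes dt$ be the space-time measure. For $0<s\leq1$ and $f\geq0$ on a measurable set $E$, the Lorentz quasi-norm is given by
\begin{equation}\label{lor}
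\begin{split}
\|f\|^s_{L^{1,s}(E)}&:=s\int_0^\infty\big(\lambda\,\nu(E\cap\{f>\lambda\})\big)^s\frac{d\lambda}{\lambda}
=s\int_0^\infty\big(zf^*(z)\big)^s\frac{dz}{z}\\
&\asymp\sum_{j\in\mathbb Z}\big(2^j\nu(E\cap\{f>2^j\})\big)^s,
\end{split}
\end{equation}
where $f^*$ is the decreasing rearrangement of $f|_E$. Thus $L^{1,1}=L^1$ and $\|1\|_{L^{1,s}(E)}=\nu(E)$. The last expression in \eqref{lor} and Chebyshev's inequality give, for $b>1$,
\begin{equation}\label{emb}
c\|f\|_{L^1(E)}\leq\|f\|_{L^{1,s}(E)}\leq C\nu(E)^{1-\frac1b}\|f\|_{L^b(E)}.
\end{equation}
We use the same notation on subsets of $V$, with $\mu$ in place of $\nu$.

\subsection{The weighted Laplacian}
Put
\[
\Delta f(x):=\frac1{\mu(x)}\sum_y\omega_{xy}(f(y)-f(x)),\qquad
\cE(f,g):=\frac12\sum_{x,y}\omega_{xy}(f(x)-f(y))(g(x)-g(y)).
\]
If $g$ has finite support, then $\cE(f,g)=-\sum g\,\Delta f\,\mu=-\sum f\,\Delta g\,\mu$.

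We need the following standard facts; see \cite{KLW}. For a finite connected set $\Omega$ and $o\in\Omega$, the Dirichlet kernel $h$ solves $h_t=\Delta h$ in $\Omega$, vanishes outside $\Omega$, and satisfies $h(\cdot,0)=\mathbf 1_{\{o\}}/\mu(o)$. It is positive in $\Omega$ for $t>0$. As $\Omega\uparrow V$ it increases to the minimal heat kernel with pole $o$. We write $p(x,t)$ for this kernel when $o=x_0$. Then
\[
p_t=\Delta p,\qquad \sum_xp(x,t)\mu(x)\leq1,\qquad 0<p\leq\frac1{\mu(x_0)}\qquad(t>0).
\]
The associated semigroup $P_t$ is positivity preserving and self-adjoint on $\ell^2(V,\mu)$. By the spectral theorem,
\begin{equation}\label{spec}
\|f-P_tf\|_2^2\leq t\,\cE(f,f)\quad\text{for finitely supported }f.
\end{equation}

\subsection{Main results}
The potential $v$ is always positive and measurable in $t$.

\begin{definition}
A function $u\geq0$ on $V\times(0,\infty)$ is a \emph{very weak solution} of \eqref{eq} if, at each vertex, $u$ and $vu^\sigma$ belong to $L^1_{\rm loc}(0,\infty)$ and \eqref{eq} holds in the sense of distributions in $t$. We write $u\equiv0$ if $u=0$ almost everywhere.
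\end{definition}

No initial value is required, so this class includes the solutions considered in \cite{MPS} and in \cite{GHHS}. Our standing assumption is:
\begin{equation}\label{Hyp}
\begin{aligned}
&\text{(i) $V$ is infinite and every ball $B_R$ is finite;}\\
&\text{(ii) there is $C_0>0$ such that }\textstyle\sum_y\omega_{xy}\,d(x,y)^2\leq C_0\mu(x)\text{ for all }x\in V.
\end{aligned}
\end{equation}

\begin{remark}\label{remH}
In \cite{MPS} it is assumed that $\sum_y\omega_{xy}\leq C\mu(x)$ and that $d$ is bounded on edges, which implies (ii). The proper adapted path metrics of \cite{GHHS} satisfy \eqref{Hyp} with $C_0=1$.
\end{remark}

Fix any $T_0\geq0$ and set $Q_R^\gamma:=B_R\times[T_0,R^\gamma]$. The notation $\int^\infty=\infty$ means divergence at infinity, and $\infty^{1-\sigma}=0$.

\begin{theorem}\label{A}
Assume \eqref{Hyp}, and let $\alpha\in[0,1]$, $\gamma:=1+\alpha$. Suppose that, for all large $R$,
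\begin{equation}\label{condA}
W(R):=\int_{Q_R^\gamma}w\,d\nu\leq R^{\gamma\sigma'}\ell(R),
\qquad\text{where}\quad\int^\infty\frac{dR}{R\,\ell(R)^{\sigma-1}}=\infty.
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $\Delta r\leq Cr^{-\alpha}$ outside some ball;
\item[(b)] $\alpha<1$ and $\log\Vol(B_R)\leq CR^{1-\alpha}$ for large $R$;
\item[(c)] $\alpha=1$, $\Vol(B_R)\leq CR^N$ for some $N$ and large $R$, and $\ell$ is nondecreasing.
\end{itemize}
Then every nonnegative very weak solution of \eqref{eq} satisfies $u\equiv0$.
\end{theorem}

In cases (a) and (b) no regularity of $\ell$ beyond measurability is needed, so \eqref{condA} simply says that $\int^\infty R^{\gamma\sigma-1}W(R)^{1-\sigma}dR=\infty$. The next theorem dispenses with (a)--(c).

\begin{theorem}\label{B}
Assume \eqref{Hyp}, and let $q:=\frac{\sigma-1}{2\sigma-1}$. If
\begin{equation}\label{condB}
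\int^\infty\frac{R^{2\sigma-1}}{\|w\|^{\sigma-1}_{L^{1,q}(Q_R^2)}}\,dR=\infty,
\end{equation}
then every nonnegative very weak solution of \eqref{eq} satisfies $u\equiv0$.
\end{theorem}

For the third result, let
\[
\Capa(R):=\min\{\cE(f,f):\ f=1\text{ on }B_R,\ f=0\text{ outside }B_{2R}\}>0.
\]

\begin{theorem}\label{C}
Assume \eqref{Hyp} and $v\equiv1$. Suppose that, for some $\kappa\in[0,1)$ with $\kappa\leq\sigma-1$,
\begin{equation}\label{condC}
\int^\infty\frac{R}{\Vol(B_{2R})^{\sigma-1}}\Big(\frac{\Vol(B_{2R})}{R^2\Capa(R)}\Big)^\kappa dR=\infty.
\end{equation}
Then every nonnegative very weak solution of \eqref{eq} satisfies $u\equiv0$.
\end{theorem}

Since $\log(1+X)\leq C_\kappa X^\kappa$ for $0<\kappa<1$, this contains criterion \eqref{logcap}, which is \cite[Theorem 1.2]{GHHS}. For $\sigma<2$ one may take $\kappa=\sigma-1$. The volume then cancels, leaving the condition $\int^\infty R^{3-2\sigma}\Capa(R)^{1-\sigma}dR=\infty$.

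We record some consequences. The theorem of \cite{MPS} is the case of constant $\ell$ in the first one, by Remark \ref{remH}.

\begin{corollary}\label{c1}
Assume \eqref{Hyp} and one of the bounds on $\Delta r$ or $\Vol(B_R)$ in (a)--(c). Let $\theta_1\geq2$ and $\theta_2\geq1$ with $\theta_1/\theta_2\geq1+\alpha$, and let $\Sigma_R:=\{R^{\theta_1}\leq r^{\theta_1}+t^{\theta_2}\leq2R^{\theta_1}\}$. Suppose that
\[
\int_{\Sigma_R}w\,d\nu\leq R^{(1+\alpha)\sigma'}\ell(R)\quad\text{for }R\geq R_0>1,
\]
where $\ell$ is nondecreasing and $\int^\infty\ell^{1-\sigma}dR/R=\infty$; for instance, $\ell(R)=C(\log R\,\log\log R)^{\frac1{\sigma-1}}$ for large $R$. Then every nonnegative very weak solution of \eqref{eq} satisfies $u\equiv0$.
\end{corollary}

\begin{corollary}\label{c2}
Assume \eqref{Hyp}. Each of the following conditions forces $u\equiv0$ for every nonnegative very weak solution of \eqref{eq}:
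\begin{itemize}
\item[(i)] $\int^\infty R^{2\sigma-1}\big(\nu(Q_R^2)^{1-\frac1b}\|w\|_{L^b(Q_R^2)}\big)^{1-\sigma}dR=\infty$ for some $b>1$;
\item[(ii)] $v(x,t)\geq g(x)>0$ and $\int^\infty R\,\|g^{-\frac1{\sigma-1}}\|_{L^{1,q}(B_R)}^{1-\sigma}\,dR=\infty$.
\end{itemize}
\end{corollary}

For $g\equiv1$, condition (ii) is \eqref{vol}, and we recover \cite[Theorem 1.5]{GHHS}.

\section{Proofs of the main results}\label{s3}

The constants $c,C>0$ may change from line to line and never depend on $R$.

The first lemma is a weighted form of \cite[Lemma 2.3]{GHHS}, which is proved there for classical solutions and $v\equiv1$ by a duality argument in the spirit of \cite{BaP}. We use instead the classical monotonicity of relative entropies. The graph may be finite here.

\begin{lemma}\label{L1}
If \eqref{eq} has a nonnegative very weak solution $u\not\equiv0$, then there is $t_0\geq T_0$ such that
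\[
\int_0^\infty\sum_xv(x,t_0+t)\,p(x,t)^\sigma\mu(x)\,dt<\infty.
\]
\end{lemma}

\begin{proof}
Choose $o\in V$ and a Lebesgue point $\tau>0$ of $u(o,\cdot)$ with $u(o,\tau)>0$. Let $h$ be the Dirichlet kernel with pole $o$ on a finite connected set $\Omega\ni o$. For $\eps,\delta>0$ put
\[
U(x,t):=\delta+\frac1\eps\int_{\tau+t}^{\tau+t+\eps}u(x,s)\,ds,\qquad
f(x,t):=\frac1\eps\int_{\tau+t}^{\tau+t+\eps}(vu^\sigma)(x,s)\,ds.
\]
Then $U$ is locally absolutely continuous in $t\geq0$, and $U_t\geq\Delta U+f$ a.e.

The function $\Phi(h,U):=h^\sigma U^{1-\sigma}$ is convex and $C^1$ on $[0,\infty)\times(0,\infty)$, with $\Phi_U=-(\sigma-1)(h/U)^\sigma\leq0$. Hence $F:=\Phi(h,U)$ satisfies, in $\Omega$,
\[
F_t\leq\Phi_h\Delta h+\Phi_U\Delta U+\Phi_Uf\leq\Delta F-(\sigma-1)f\,(h/U)^\sigma.
\]
Since $F\geq0$ vanishes outside $\Omega$, we have $\sum_\Omega\Delta F\,\mu\leq0$. So for every $T>0$,
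\begin{equation}\label{ent}
\sum_\Omega F(\cdot,T)\mu+(\sigma-1)\int_0^T\sum_\Omega f\,(h/U)^\sigma\mu\,dt\leq\big(\mu(o)U(o,0)\big)^{1-\sigma}.
\end{equation}

Let $\eps\to0$ and then $\delta\to0$. The right side tends to $K:=(\mu(o)u(o,\tau))^{1-\sigma}<\infty$. Because $h>0$ in $\Omega$, the first term on the left shows that $u>0$ a.e.\ on $\Omega\times(\tau,\infty)$. Fatou's lemma applied to the second term then gives
\[
(\sigma-1)\int_0^\infty\sum_\Omega v(\cdot,\tau+t)\,h^\sigma\mu\,dt\leq K.
\]
As $\Omega$ is arbitrary, $u>0$ a.e.\ on $V\times(\tau,\infty)$. We may therefore repeat the argument with $o=x_0$ and some $\tau=t_0\geq T_0$, and let $\Omega\uparrow V$.
\end{proof}

The next two lemmas concern only the heat kernel. Write $p\wedge\lambda:=\min\{p,\lambda\}$ and
\[
\Gamma(x,t):=\frac1{\mu(x)}\sum_y\omega_{xy}\big(p(x,t)-p(y,t)\big)_+^2.
\]

\begin{lemma}\label{L2}
For every $\lambda>0$,
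\[
\int_{\{p\leq\lambda\}}\Gamma\,d\nu\leq\lambda
\qquad\text{and}\qquad
\int_0^\infty\cE(p\wedge\lambda,p\wedge\lambda)\,dt\leq\lambda.
\]
\end{lemma}

\begin{proof}
Let $G(z):=\int_0^z(s\wedge\lambda)\,ds\leq\lambda z$, and let $h$ be a Dirichlet kernel with pole $x_0$. Then $\frac d{dt}\sum G(h)\mu=-\cE(h,h\wedge\lambda)$, so $\int_0^\infty\cE(h,h\wedge\lambda)\,dt\leq\lambda$. Each edge contributes a nonnegative term, and Fatou's lemma gives the same bound for $p$. Finally, $\cE(p,p\wedge\lambda)$ dominates both $\sum_{\{p\leq\lambda\}}\Gamma\mu$ and $\cE(p\wedge\lambda,p\wedge\lambda)$.
\end{proof}

We use the cut-off $\phi_R:=\min\{1,(2-2r/R)_+\}$. It equals $1$ on $B_{R/2}$, vanishes outside $B_R$, and is $\frac2R$-Lipschitz. Put
\[
J(x,t):=\frac1{\mu(x)}\sum_y\omega_{xy}\big(p(x,t)-p(y,t)\big)_+\big(\phi_R(x)-\phi_R(y)\big)_+.
\]
Orienting each edge from the larger to the smaller value of $p$, and then using the Cauchy--Schwarz inequality and \eqref{Hyp}, we find for $\lambda\geq0$
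\begin{equation}\label{J}
\cE\big((p-\lambda)_+,\phi_R\big)\leq\sum_{B_R\cap\{p>\lambda\}}J\mu,\qquad
J\leq\frac2R\sqrt{C_0\Gamma}.
\end{equation}
Fix $\eps_0\in(0,\frac14]$ with $16C_0\eps_0^2\leq\frac18$, and define the shells
\[
E_R:=\big\{(x,t):\ \eps_0R<\max\{r(x),\sqrt t\}\leq R\big\}.
\]

\begin{lemma}\label{L3}
For $R>0$, $0\leq T\leq R^2$ and $\lambda\geq0$,
\begin{equation}\label{flux}
\int_0^T\cE\big((p-\lambda)_+,\phi_R\big)dt\leq\frac18+\frac CR\sum_{j\in\mathbb Z,\ 2^{j+1}>\lambda}\big(2^j\nu(E_R\cap\{p>2^j\})\big)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{key}
\|p\|_{L^{1,1/2}(E_R)}\geq cR^2.
\end{equation}
\end{lemma}

\begin{proof}
If $x\in B_{R/4}$ and $\phi_R(y)<\phi_R(x)$, then $d(x,y)>R/4$. By \eqref{Hyp} it follows that $J\leq16C_0R^{-2}p$ on $B_{R/4}$. The integral of $J$ over $B_{\eps_0R}\times[0,\eps_0^2R^2]$ is therefore at most $16C_0\eps_0^2\leq\frac18$.

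The rest of $B_R\times[0,R^2]$ is $E_R$. On $A_j:=E_R\cap\{2^j<p\leq2^{j+1}\}$, Lemma \ref{L2} and the Cauchy--Schwarz inequality give
\[
\int_{A_j}\sqrt\Gamma\,d\nu\leq\big(2^{j+1}\nu(A_j)\big)^{1/2}.
\]
Summing over $j$ and using \eqref{J} proves \eqref{flux}.

Now let $m(t):=\sum p\,\phi_R\,\mu$, so that $m(0)=1$ and $m'=-\cE(p,\phi_R)$. If $m\geq\frac12$ on $[R^2/2,R^2]$, then $\|p\|_{L^1(E_R)}\geq R^2/4$, and \eqref{key} follows from \eqref{emb}. Otherwise $m(T)<\frac12$ for some $T\leq R^2$. Then \eqref{flux} with $\lambda=0$, together with \eqref{lor}, gives $\frac38\leq CR^{-1}\|p\|_{L^{1,1/2}(E_R)}^{1/2}$.
\end{proof}

In each of the three proofs below we suppose that a solution $u\not\equiv0$ exists and derive a contradiction. Take $t_0$ from Lemma \ref{L1}, and let $\tilde v,\tilde w$ be the functions $v,w$ evaluated at $(x,t_0+t)$. Then
\[
I(E):=\int_E\tilde v\,p^\sigma d\nu
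\]
is a finite measure on $V\times[0,\infty)$. Since $\int_0^\infty\mathbf 1_{E_R}\,dR/R\leq\log(1/\eps_0)$ at every point,
\begin{equation}\label{sum}
\int_0^\infty I(E_R)\frac{dR}R<\infty.
\end{equation}
Note also that, for $\gamma\geq1$ and $R^\gamma\geq t_0$,
\begin{equation}\label{shift}
B_R\times[t_0,t_0+R^\gamma]\subset Q_{2R}^\gamma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
For $A\geq1$ let $\pi(t)$ be the sum of $p(x,t)\mu(x)$ over $B_{At^{1/\gamma}}$. We claim that, if $A$ is large enough, then
\begin{align}
\pi(t)&\geq\tfrac12\quad\text{for all }t\geq1&&\text{in cases (a), (b)},\label{pi1}\\
\int_1^T\pi(t)\frac{dt}t&\geq\tfrac12\log T\quad\text{for all large }T&&\text{in case (c)}.\label{pi2}
\end{align}

\emph{Case (a).} As in \cite{MPS}, we estimate the Laplacian of a radial cut-off. Let $\chi\in C^2$ be nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and let $\psi:=\chi(r/R)$. For large $R$, Taylor's formula, \eqref{Hyp} and (a) yield
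\[
-\Delta\psi\leq-\frac{\chi'(r/R)}R\,\Delta r+\frac{C_0\|\chi''\|_\infty}{2R^2}\leq CR^{-\gamma}\quad\text{in }V.
\]
Hence $\frac d{dt}\sum p\,\psi\,\mu\geq-CR^{-\gamma}$, and so $\sum_{B_R}p(\cdot,t)\mu\geq1-CtR^{-\gamma}$. Taking $R=At^{1/\gamma}$ gives \eqref{pi1}.

\emph{Cases (b) and (c).} We use a form of Nash's comparison of displacement with entropy \cite{N}; see \cite{GLP} for related diffusive bounds on stationary random graphs. Given $S>0$, put
\[
\lambda:=\frac1{\Vol(B_S)},\qquad L(S):=1+\log\frac{\Vol(B_S)}{\mu(x_0)},\qquad D(t):=\sum_{\{p>\lambda\}}\frac\Gamma p\,\mu.
\]
By Lemma \ref{L2}, each set $\{2^j\lambda<p\leq2^{j+1}\lambda\}$ contributes at most $2$ to $\int_0^\infty D\,dt$. Since $p\leq1/\mu(x_0)$, we obtain
\begin{equation}\label{D}
\int_0^\infty D\,dt\leq CL(S).
\end{equation}
Let $R\leq S$. By the Cauchy--Schwarz inequality, $\sum_{\{p>\lambda\}}\sqrt\Gamma\mu\leq\sqrt D$. By the same inequality and Lemma \ref{L2}, the integral of $\sqrt\Gamma$ over $(B_R\times[0,t])\cap\{p\leq\lambda\}$ is at most $(\lambda t\Vol(B_R))^{1/2}\leq\sqrt t$. So \eqref{J}, applied at level $0$, gives
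\begin{equation}\label{esc}
1-\sum_{B_R}p(\cdot,t)\mu\leq\int_0^t\cE(p,\phi_R)\,ds\leq\frac CR\Big(\sqrt t+\int_0^t\sqrt{D(s)}\,ds\Big).
\end{equation}

In case (b) take $S=R=At^{1/\gamma}$. Then \eqref{D} and \eqref{esc} give
\[
1-\pi(t)\leq\frac CR\sqrt{tL(R)}\leq C\sqrt{tR^{-\gamma}}=CA^{-\gamma/2},
\]
which proves \eqref{pi1}.

In case (c) let $T\geq\max\{A^2,3\}$ and $S=A\sqrt T$. Then $S\leq T$, so $L(S)\leq C\log T$. Apply \eqref{esc} with $R=A\sqrt t$ for $1\leq t\leq T$. By Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{D},
\[
\int_1^T(1-\pi(t))\frac{dt}t\leq\frac CA\Big(\log T+2\int_0^T\sqrt{\frac{D(s)}{\max\{s,1\}}}\,ds\Big)\leq\frac CA\log T,
\]
with $C$ independent of $A$ and $T$. This proves \eqref{pi2}.

\emph{Conclusion.} Fix such an $A$, and for $k\geq0$ set
\[
G_k:=\{2^k\leq t<2^{k+1},\ r\leq At^{1/\gamma}\},\qquad
m_k:=\int_{2^k}^{2^{k+1}}\pi(t)\frac{dt}t,\qquad
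R_k:=2A\,2^{(k+1)/\gamma}.
\]
For large $k$ and $R\in[R_k,R_{k+1}]$, H\"older's inequality, \eqref{shift} and \eqref{condA} give
\[
(2^km_k)^\sigma\leq\Big(\int_{G_k}p\,d\nu\Big)^\sigma\leq I(G_k)\,W(R)^{\sigma-1}\leq C\,I(G_k)\,2^{k\sigma}\ell(R)^{\sigma-1}.
\]
Averaging in $R$, we get
\[
I(G_k)\geq c\,m_k^\sigma b_k,\qquad\text{where }\ b_k:=\int_{R_k}^{R_{k+1}}\ell(R)^{1-\sigma}\frac{dR}R.
\]
The sets $G_k$ are disjoint, so $\sum m_k^\sigma b_k<\infty$, whereas $\sum b_k=\infty$ by \eqref{condA}. In cases (a) and (b) this contradicts \eqref{pi1}.

In case (c), \eqref{pi2} and Jensen's inequality give $c_1>0$ such that the partial sums of $m_k^\sigma-c_1$ are bounded below. Since $b_k$ is nonincreasing, summation by parts shows that the partial sums of $(m_k^\sigma-c_1)b_k$ are bounded below too. Hence $\sum m_k^\sigma b_k=\infty$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
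We combine \eqref{key} with H\"older's inequality in Lorentz spaces \cite{O}, whose short proof we include. Write $p=f\,\tilde w^{1/\sigma'}$ with $f:=\tilde v^{1/\sigma}p$, and take rearrangements on $E_R$. Since $p^*(2z)\leq f^*(z)\,\tilde w^*(z)^{1/\sigma'}$,
\begin{align*}
\|p\|^{1/2}_{L^{1,1/2}(E_R)}
&\leq C\int_0^\infty\big(zf^*(z)^\sigma\big)^{\frac1{2\sigma}}\big(z\tilde w^*(z)\big)^{\frac{\sigma-1}{2\sigma}}\frac{dz}z\\
&\leq C\Big(\int_0^\infty f^*(z)^\sigma dz\Big)^{\frac1{2\sigma}}\Big(\int_0^\infty\big(z\tilde w^*(z)\big)^q\frac{dz}z\Big)^{\frac{2\sigma-1}{2\sigma}}.
\end{align*}
The first integral in the last line equals $I(E_R)$. Raising to the power $2\sigma$ and using \eqref{key} and \eqref{shift}, we obtain for large $R$
\[
I(E_R)\geq cR^{2\sigma}\|\tilde w\|^{1-\sigma}_{L^{1,q}(E_R)}\geq cR^{2\sigma}\|w\|^{1-\sigma}_{L^{1,q}(Q^2_{2R})}.
\]
By \eqref{condB}, this contradicts \eqref{sum}.
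\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $a:=\sigma-1$ and $y(t):=\sum p(\cdot,t)^\sigma\mu$. By Lemma \ref{L1}, $\int_0^\infty y\,dt<\infty$. Fix $R>0$ and put
\[
M:=\Vol(B_{2R}),\qquad X:=\frac M{R^2\Capa(R)},\qquad K:=R^2M^{-a}X^\kappa,\qquad\tau_j:=2^jR^2.
\]
Testing the capacity with $\phi_{2R}$ shows that $X\geq1/C_0$. We prove that
\begin{equation}\label{goal}
K\leq C\,I(E_R)+C\sum_{j\geq0}2^{-\delta j}\tau_jy(\tau_j),\qquad\delta:=\frac{1-\kappa}{2a+1}>0.
\end{equation}
This is enough. Indeed, $\int_0^\infty\tau_jy(\tau_j)\,dR/R=\frac12\int_0^\infty y\,dt$ for each $j$, so \eqref{goal} and \eqref{sum} give $\int_0^\infty K\,dR/R<\infty$, contrary to \eqref{condC}.

Let $f$ be the minimizer for $\Capa(R)$. Then $\phi_R\leq f\leq1$. Set $n(t):=\sum p(\cdot,t)f\mu$.

\emph{Case 1: $n(R^2)\leq\frac12$.} Let $\lambda:=1/(64R^2\Capa(R))=X/(64M)$ and
\[
Z(t):=\sum\big((p-\lambda)_+\phi_R+(p\wedge\lambda)f\big)\mu.
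\]
Then $Z\leq n$ and $Z(0)=1$. By convexity, $\zeta:=\Delta(p-\lambda)_+-\mathbf 1_{\{p>\lambda\}}\Delta p\geq0$. For a.e.\ $t$ we have
\[
\partial_t(p-\lambda)_+=\Delta(p-\lambda)_+-\zeta,\qquad\partial_t(p\wedge\lambda)=\Delta(p\wedge\lambda)+\zeta.
\]
Since $f\geq\phi_R$, it follows that
\[
Z'\geq-\cE\big((p-\lambda)_+,\phi_R\big)-\cE(p\wedge\lambda,f).
\]
Integrate over $[0,R^2]$. By Lemma \ref{L2} and the Cauchy--Schwarz inequality,
\[
\int_0^{R^2}\cE(p\wedge\lambda,f)\,dt\leq\big(\lambda R^2\Capa(R)\big)^{1/2}=\tfrac18.
\]
For the other term use \eqref{flux} and $\nu(E_R\cap\{p>2^j\})\leq2^{-j\sigma}I(E_R)$. We find
\[
\tfrac12\geq Z(R^2)\geq\tfrac34-CR^{-1}\lambda^{-a/2}I(E_R)^{1/2}.
\]
Thus $I(E_R)\geq cR^2M^{-a}X^a\geq cK$, because $\kappa\leq a$ and $X\geq1/C_0$.

\emph{Case 2: $n(R^2)>\frac12$.} For $T,\lambda>0$ let $g:=p(\cdot,T)\wedge\lambda$. Then
\[
\|g\|_2^2\leq\lambda,\qquad\sum(p(\cdot,T)-g)\mu\leq\lambda^{-a}y(T),\qquad p(\cdot,2T)\geq P_Tg.
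\]
Together with \eqref{spec}, these give
\begin{equation}\label{drop}
n(T)-n(2T)\leq\lambda^{-a}y(T)+\sum g\,(f-P_Tf)\mu\leq\lambda^{-a}y(T)+\big(\lambda T\Capa(R)\big)^{1/2}.
\end{equation}
Let $k\geq0$ be the least integer with $2^k\geq X$; note that $2^k\leq CX$. Choose $\eta>0$ with $\eta\sum_{j\geq0}2^{-\delta j}=\frac18$. For $0\leq j<k$, apply \eqref{drop} with $T=\tau_j$ and
\[
\lambda=\lambda_j:=\frac{\eta^22^{-2\delta j}}{\tau_j\Capa(R)}.
\]
Since $\tau_j\Capa(R)=2^jM/X$ and $\kappa\leq a$, we have
\[
K\lambda_j^{-a}=C\,2^{2a\delta j}R^22^{\kappa j}(2^j/X)^{a-\kappa}\leq C\,2^{-\delta j}\tau_j.
\]
At the last time $\tau_k$, splitting $p$ at the level $1/(8M)$ gives
\[
n(\tau_k)\leq\tfrac18+(8M)^ay(\tau_k),\qquad\text{and}\qquad KM^a\leq R^22^{\kappa k}\leq2^{-\delta k}\tau_k.
\]
Adding up,
\[
\frac12<\sum_{j<k}\big(n(\tau_j)-n(\tau_{j+1})\big)+n(\tau_k)\leq\frac14+\frac CK\sum_{j\leq k}2^{-\delta j}\tau_jy(\tau_j).
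\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Take $T_0:=R_0^{\theta_1/\theta_2}$. On $Q_R^{1+\alpha}$ we have $R_0^{\theta_1}\leq r^{\theta_1}+t^{\theta_2}\leq2R^{\theta_1}$. Hence this cylinder is covered by the shells $\Sigma_S$ with $S=2^{k/\theta_1}R_0\leq2R$, $k\geq0$. Summing a geometric series gives $W(R)\leq CR^{(1+\alpha)\sigma'}\ell(2R)$, and Theorem \ref{A} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Both conditions imply \eqref{condB}. For (i) use \eqref{emb}. For (ii) note that $\|w\|_{L^{1,q}(Q_R^2)}\leq R^2\|g^{-\frac1{\sigma-1}}\|_{L^{1,q}(B_R)}$.
\end{proof}

\section{Examples}\label{s4}

Our solutions are time-dependent multiples of the heat kernel, a device going back to Weissler \cite{We}. Let $\beta>0$ be continuous and integrable on $[0,\infty)$, and put
\begin{equation}\label{g}
g(t):=\Big((\sigma-1)\int_t^\infty\beta\,ds\Big)^{-\frac1{\sigma-1}},\qquad\text{so that}\quad g'=\beta g^\sigma.
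\end{equation}
Then $u(x,t):=g(t)p(x,t+1)$ is a positive global solution of $u_t=\Delta u+vu^\sigma$ for the potential defined by
\begin{equation}\label{model}
v(x,t)=\beta(t)\,p(x,t+1)^{1-\sigma},\qquad\text{that is,}\quad w(x,t)=\beta(t)^{-\frac1{\sigma-1}}p(x,t+1).
\end{equation}
In this section $T_0=0$. We first show that the integral condition in Theorem \ref{A} cannot be weakened, whatever the graph.

\begin{proposition}\label{sharp}
Let $\gamma>0$, and let $F$ be positive and nondecreasing on $[0,\infty)$ with $\int^\infty R^{\gamma\sigma-1}F(R)^{1-\sigma}dR<\infty$. On every connected, locally finite graph there is a potential $v$ such that \eqref{eq} has a positive solution and
\[
\int_0^{R^\gamma}\sum_{x\in V}w\,\mu\,dt\leq F(R)\quad\text{for all }R>0.
\]
\end{proposition}

\begin{proof}
Use \eqref{model} with
\[
\beta(t):=\Lambda\int_{t^{1/\gamma}/2}^\infty S^{\gamma(\sigma-1)-1}F(S)^{1-\sigma}dS.
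\]
This function is nonincreasing, and it is integrable by Fubini's theorem. Keeping only $S\in[R/2,R]$ shows that $\beta(R^\gamma)\geq(R^\gamma/F(R))^{\sigma-1}$ for all $R$, if $\Lambda$ is large. Since $\sum p\mu\leq1$, the integral in the statement is at most $R^\gamma\beta(R^\gamma)^{-\frac1{\sigma-1}}\leq F(R)$.
\end{proof}

Consequently, on a graph satisfying \eqref{Hyp} and (a) or (b), a bound $W\leq F$ with $F$ nondecreasing excludes nontrivial solutions for all potentials \emph{if and only if} $\int^\infty R^{\gamma\sigma-1}F^{1-\sigma}dR=\infty$. For an individual potential we claim only sufficiency.

\begin{example}
Let $V$ be any infinite connected subgraph of $\mathbb Z^N$, with bounded edge weights, the counting measure and the Euclidean distance. Condition (a) with $\alpha=1$ may fail, for example at dead ends pointing towards $x_0$, but the volume grows polynomially. By Theorem \ref{A}(c), there is no nontrivial solution if
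\[
\int_0^{R^2}\sum_{B_R}v^{-\frac1{\sigma-1}}\,dt\leq CR^{\frac{2\sigma}{\sigma-1}}(\log R)^b\quad\text{for large }R
\]
with $b=\frac1{\sigma-1}$. By Proposition \ref{sharp}, this is false on each such graph for every larger $b$.
\end{example}

In the remaining examples $V=\{0,1,2,\dots\}$, the edges are $\{n,n+1\}$, $x_0=0$ and $d(m,n)=|m-n|$. Assumption \eqref{Hyp} holds in each of them.

\begin{example}[The index $q$ is optimal]\label{exq}
Let $\omega_{n,n+1}=4^n$ and $\mu(n)=\sum_m\omega_{nm}$. The function $f(n)=2^{-n}$ satisfies $\Delta f\leq-f/5$. Hence $P_tf(0)\leq e^{-t/5}$, and
\[
\sum_{B_R}p(\cdot,t)\mu\leq\min\{1,2^Re^{-t/5}\}.
\]
Take $\beta(t)=(1+t)^{-1-\delta}$ in \eqref{model}, with $\delta>0$. For large $R$ we then have $\|w\|_{L^1(Q_R^2)}\leq CR^{1+\frac{1+\delta}{\sigma-1}}$.

Both $\nu(Q_R^2)$ and $\sup_{Q_R^2}w$ are at most $e^{CR}$. In the sum in \eqref{lor}, the terms with $2^j\leq1/\nu(Q_R^2)$ contribute $O(1)$, and only $O(R)$ other terms are nonzero. H\"older's inequality for these terms gives, for $0<s\leq1$,
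\[
\|w\|_{L^{1,s}(Q_R^2)}\leq C+CR^{\frac1s-1}\|w\|_{L^1(Q_R^2)}\leq CR^{\frac1s+\frac{1+\delta}{\sigma-1}}.
\]
If $s>q$, we can choose $0<\delta\leq2\sigma-1-\frac{\sigma-1}s$. Then \eqref{condB} holds with $s$ in place of $q$, although a positive solution exists. The case $s=1$ shows that \eqref{condA} with $\alpha=1$ is not sufficient without a geometric hypothesis.
\end{example}

\begin{example}[Monotonicity is needed in (c)]
We use a walk that is faster than diffusive on sparse scales, a phenomenon found by Barlow and Perkins \cite{BP}. Let $R_k=2^{2^k}$ for $k\geq1$. For $n\geq1$ let $\eps_n=(\log R_k)/R_k$, where $k$ is least with $n\leq R_k$. Put
\[
\omega_{01}=1,\qquad\omega_{n,n+1}=(1+\eps_n)\,\omega_{n-1,n},\qquad\mu(n)=\sum_m\omega_{nm}.
\]
For $n>4$ we have $\log\omega_{n,n+1}\leq\sum_{j<k}\log R_j+n\eps_n\leq3\log n$, so the volume grows polynomially.

Let $R=R_k$, and define $f$ by $f(0)=0$ and $f(n+1)-f(n)=\min\{1,(2-n/R)_+\}$. Then
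\[
0\leq f\leq2R,\qquad\Delta f\geq\frac{\log R}{3R}\mathbf 1_{B_R}-\frac1R.
\]
Since $\Delta$ is bounded on $\ell^\infty$, we have $\int_0^T\sum p\,\Delta f\,\mu\,dt=P_Tf(0)\leq2R$. Therefore
\[
\int_0^{R^2+1}\sum_{B_R}p\,\mu\,dt\leq\frac{CR^2}{\log R}.
\]
Now take the integrable function $\beta(t)=\sum_kR_k^{-2}(\log R_k)^{1-\sigma}e^{-t/R_k^2}$ in \eqref{model}. On $[0,R_k^2]$ we have $\beta^{-\frac1{\sigma-1}}\leq CR_k^{\frac2{\sigma-1}}\log R_k$, so $W(R_k)\leq CR_k^{2\sigma'}$ for $\alpha=1$. Thus $\ell(R):=W(R)R^{-2\sigma'}$ is uniformly bounded on the intervals $[R_k/2,R_k]$. Condition \eqref{condA} holds, and yet a positive solution exists.
\end{example}

\begin{example}[Theorem \ref{C} is strictly stronger than \eqref{logcap}]
Fix $b>0$. Let $\omega_{n,n+1}=1$, and let $\mu(n)=1$ for even $n$ and $\mu(n)=n^b$ for odd $n$. Then $\Vol(B_R)\asymp R^{1+b}$ and $\Capa(R)\asymp1/R$. Condition \eqref{condC} becomes $(\sigma-1)(1+b)\leq2+b\kappa$. Taking $\kappa=\sigma-1$ if $\sigma<2$, and $\kappa$ close to $1$ otherwise, we obtain nonexistence for $v\equiv1$ whenever
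\[
\sigma<1+\frac{2+b}{1+b}.
\]
In contrast, for $\sigma>1+\frac2{1+b}$ condition \eqref{logcap} fails for every proper adapted path metric. Indeed, each edge has an endpoint of measure $1$, so its length is at most $1$. For large $R$ it follows that $B_{2R}=\{0,\dots,n\}$ with $n\geq R$, and then $\Vol(B_{2R})\asymp n^{1+b}$ and $\Capa(R)\geq1/(n+1)$. The integrand in \eqref{logcap} is therefore $O(R^{1-(\sigma-1)(1+b)}\log R)$.
\end{example}

\section{Finite graphs}\label{s5}

On a finite graph, Lemma \ref{L1} settles the problem completely.

\begin{theorem}\label{fin}
Let $(V,\omega,\mu)$ be finite and connected, and let $v>0$ be locally integrable in $t\in[0,\infty)$. Then \eqref{eq} has a nonnegative very weak solution $u\not\equiv0$ if and only if
\[
\int_0^\infty\max_{x\in V}v(x,t)\,dt<\infty.
\]
\end{theorem}

\begin{proof}
We have $p(x,t)\to1/\Vol(V)$ as $t\to\infty$, so the condition is necessary by Lemma \ref{L1}. Conversely, if $\beta:=\max_xv(x,\cdot)$ is integrable, then $u(x,t):=g(t)$, with $g$ as in \eqref{g}, is a positive solution.
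\end{proof}

The nonexistence result for finite graphs in \cite[Theorem 5.2]{MPS} assumes that $\int_T^{2T}\sum_xw\,\mu\,dt\leq CT^{\sigma'}$ for large $T$. By H\"older's inequality this implies $\int_T^{2T}v(x,t)\,dt\geq c$ at every vertex. Theorem \ref{fin} shows that it is enough for $\int^\infty v(x,t)\,dt$ to diverge at a single vertex.

\end{document}
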